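# Coordinate Methods for Matrix Games without Normalization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carmon, Jin, Sidford and Tian showed that a matrix game with $\mathsf{nnz}$ nonzero entries can be solved to accuracy $\epsilon$ in time $\widetilde O(\mathsf{nnz}+\sqrt{\mathsf{nnz}}\cdot L/\epsilon)$, where $L$ is the largest Euclidean norm of a row or column. They proved analogous bounds when one or both domains are Euclidean balls. Their proof depends on a data structure that approximates the normalizing constant of a densely changing vector of exponential weights. We give a short, self-contained proof in which the stochastic steps never need this constant. A single potential argument covers all three geometries, and the implementation uses only arrays and binary trees of partial sums. For matrix games, the proof also lowers the logarithmic factor in the runtime from $\log^3(mn)$ to $\log^{3/2}(mn)$.

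## 1 Introduction

We study the bilinear saddle-point problem

$$\min_{x\in\mathcal X}\max_{y\in\mathcal Y}\; y^\top Ax,\qquad A\in\mathbb R^{m\times n},$$

in three setups. Both domains are simplices in the $\ell_1$-$\ell_1$ setup, $\mathcal X$ is a Euclidean ball and $\mathcal Y$ a simplex in the $\ell_2$-$\ell_1$ setup, and both are balls in the $\ell_2$-$\ell_2$ setup.

The main result of Carmon, Jin, Sidford and Tian [6] is a variance-reduced method whose stochastic steps read a constant number of entries of $A$ and take polylogarithmic time. The hard case is the simplex. Each step raises all weights to a power and multiplies them by a dense vector, and the next gradient estimate requires their sum. To approximate this sum, [6] combines Taylor expansions, truncation at multiple scales and a binomial heap. It then shows that two nested optimization loops tolerate the resulting errors. We change the algorithm so that these steps become unnecessary.

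### 1.1 Our results

Theorem 1 proves the variance-reduced bounds of [6, Theorems 2, 8 and 9]. The guarantee is the same: a feasible pair with expected duality gap at most $\epsilon$, in worst-case time

$$O\big(W+\sqrt W\cdot F\cdot L/\epsilon\big).$$

Table 1 lists $W$ and $F$. Our constant $L$, defined in Section 2.3, is at most the constant $L_{\mathsf{co}}$ of [6]. We do not need their assumption $L_{\mathsf{co}}/\epsilon\le(m+n)^3$.

| Setup | $W$ in [6] | $F$ in [6] | $W$ here | $F$ here |
|---|---|---|---|---|
| $\ell_1$-$\ell_1$ | $\mathsf{nnz}+(m+n)\log^3(mn)$ | $\log^3(mn)$ | $\mathsf{nnz}+(m+n)\log(mn)$ | $\log^{3/2}(mn)$ |
| $\ell_2$-$\ell_1$ | $\mathsf{nnz}+m\log m\log^2(mn)$ | $\log^2m\,\log(mn)$ | $\mathsf{nnz}+m\log(mn)$ | $\log m\,\log^{1/2}(mn)$ |
| $\ell_2$-$\ell_2$ | $\mathsf{nnz}$ | $1$ | $\mathsf{nnz}$ | $1$ |

*Table 1. Runtimes of variance-reduced coordinate methods.*

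The same lemmas give the fully stochastic bounds of [6, Theorems 1, 6 and 7], which we record as Theorem 2. As in the theorems just cited, linear terms are allowed only in the $\ell_2$-$\ell_2$ setup. We do not treat the composite extensions used for the applications in [6, Section 6].

### 1.2 Our approach

**Averaging in place of regularization.** The variance of a gradient estimate grows with the distance from the reference point. In [6], a regularizer applied at every step pays for this variance. We take unregularized steps and, once per epoch, move halfway back to the reference point in the dual space. The gain in Jensen's inequality at the midpoint dominates a squared Hellinger distance, which pays for the variance. Within an epoch, the log-weights are therefore a linear function of time plus sparse updates.

**Sampling pairs.** To estimate the difference of two distributions $z$ and $w$, we draw one index from each and use only the ratio $z_kw_{k'}/(z_{k'}w_k)$. Both normalizing constants cancel in this ratio. The same samples estimate the average iterate, so we never sum the simplex iterates.

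**Rejection sampling.** It remains to sample from the current iterate. For this it suffices to store each log-weight to within $1$. The gradient on a simplex has Euclidean norm at most $L$, so its drift forces only $O(1)$ changes per step to the stored values, on average.

### 1.3 Related work

**Coordinate methods.** The closest work is [6], and we know of no other proof of its variance-reduced bounds for simplex domains. We take from it the distributions for sampling within a row or column and the bookkeeping for ball iterates. Our pair estimator is its "sampling from the sum" applied to two product distributions. Clipping is due to Clarkson, Hazan and Woodruff [7]. Exponential potentials and the use of sampled strategies as output go back to Grigoriadis and Khachiyan [9]. Our bound on the accumulated noise is a dual form of the ghost-iterate argument of Nemirovski et al. [10].

**Variance reduction.** The method of [6] builds on the proximal framework of [5]. Alacaoglu and Malitsky [1] simplified that framework using a step that predicts with the reference gradient and then applies a stochastic correction. We use a step of this form, kept in the dual space as in Nesterov's dual extrapolation [11]. Their method pulls toward the reference point at every step, and their bounds for matrix games use whole rows and columns. Interpolating only at the end of an epoch is the idea of Lookahead [13], which has also been studied for minimax problems [12].

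**Sampling from exponential weights.** Rejection sampling from approximate softmax weights appears in [2, 4]. The cancellation of normalizing constants under an exchange of two samples is familiar from Markov chain Monte Carlo [8], and our weight is an affine function of Barker's acceptance probability [3].

### 1.4 Paper organization

Section 2 fixes notation and proves three elementary lemmas. Section 3 states the algorithm and proves its convergence. Section 4 constructs the estimator and bounds the runtime.

## 2 Preliminaries

### 2.1 Domain setups

Let $\mathcal Z=\mathcal X\times\mathcal Y$. We call its two factors *blocks*. A block of dimension $d$ carries a regularizer $r$, a metric $\rho$ and a clipping map:

| Block | $r(u)$ | $\rho(u,u')^2$ | $\mathrm{clip}$ |
|---|---|---|---|
| probability simplex | $\sum_k u_k\log(du_k)$ | $\sum_k(\sqrt{u_k}-\sqrt{u'_k})^2$ | truncate each entry to $[-1,1]$ |
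| unit ball | $\frac12\Vert u\Vert_2^2$ | $\frac14\Vert u-u'\Vert_2^2$ | identity |

On $\mathcal Z$, we add $r$ and $\rho^2$ over the blocks and apply $\mathrm{clip}$ blockwise. Then $\rho$ is a metric and $0\le r\le\Theta$, with $\Theta\ge1$ as in Table 2 below. Define the convex potential

$$\Phi(s)=\max_{u\in\mathcal Z}\{\langle s,u\rangle-r(u)\},\qquad\text{so that}\qquad \Phi(0)=0,\quad \max_{u\in\mathcal Z}\langle s,u\rangle\le\Phi(s)+\Theta. \tag{1}$$

The potential is a sum over blocks, and the maximizer in its definition is $\nabla\Phi(s)$. On a simplex, $\Phi(s)=\log(\frac1d\sum_k e^{s_k})$ and $[\nabla\Phi(s)]_k\propto e^{s_k}$. On a ball, $\nabla\Phi(s)=s/\max\{1,\|s\|_2\}$ is the Euclidean projection of $s$.

The next two lemmas are additive over blocks, so we prove them one block at a time.

**Lemma 1.** *If $z=\nabla\Phi(s)$ and $z'=\nabla\Phi(s')$, then*

$$\rho(z,z')^2\;\le\;\Phi(s)+\Phi(s')-2\Phi\big(\tfrac{s+s'}2\big)\;\le\;\Phi(s)-\Phi(s')-\langle z',s-s'\rangle .$$

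*Proof.* The second inequality follows from the tangent bound $\Phi(\frac{s+s'}2)\ge\Phi(s')+\frac12\langle z',s-s'\rangle$. For the first, on a simplex the middle expression equals

$$-2\log\sum_k\sqrt{z_kz'_k}\;\ge\;2-2\sum_k\sqrt{z_kz'_k}=\rho(z,z')^2 .$$

On a ball, let $u=\nabla\Phi(\frac{s+s'}2)$. Strong convexity of $r$ gives $\Phi(s)\ge\langle s,u\rangle-r(u)+\frac12\|u-z\|_2^2$, and likewise for $s'$. Adding these bounds shows that the middle expression is at least $\frac12\|u-z\|_2^2+\frac12\|u-z'\|_2^2\ge\frac14\|z-z'\|_2^2$. ∎

For a random vector $\xi$, let $\sigma^2(\xi)$ be $\max_k\mathbb E\,\xi_k^2$ on a simplex block and $\mathbb E\|\xi\|_2^2$ on a ball block, added over the blocks.

**Lemma 2.** *For every fixed $s$ and every random $\xi$ with mean $\mu$,*

$$\begin{aligned}
\text{(a)}\quad&\mathbb E\,\Phi(s+\mathrm{clip}\,\xi)\le\Phi(s)+\langle\nabla\Phi(s),\mu\rangle+\sigma^2(\xi),\\
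\text{(b)}\quad&\mathbb E\,\Phi(s+\mathrm{clip}\,\xi-\mu)\le\Phi(s)+\sigma^2(\xi).
\end{aligned}$$

*Proof.* Let $z=\nabla\Phi(s)$. On a ball, $\nabla\Phi$ is 1-Lipschitz, so $\Phi(s+v)\le\Phi(s)+\langle z,v\rangle+\frac12\|v\|_2^2$. Both claims follow by taking expectations.

On a simplex, $\Phi(s+v)-\Phi(s)=\log\sum_kz_ke^{v_k}$. For random $v$, its expectation is at most $\log\sum_kz_k\mathbb E\,e^{v_k}$. Every real $t$ satisfies $e^{\mathrm{clip}\,t}\le1+t+t^2$: this is standard for $|t|\le1$, and the right side exceeds $3$ for $t>1$ and exceeds $1$ for $t<-1$. Hence

$$\mathbb E\,e^{\mathrm{clip}\,\xi_k}\le1+\mu_k+\sigma^2(\xi)\le e^{\mu_k+\sigma^2(\xi)} .$$

The first bound and $\log(1+t)\le t$ give (a). The second bound gives (b). ∎

### 2.2 The problem and optimality criterion

The objective is $f(x,y)=y^\top Ax+b^\top x-c^\top y$, where $h=(b,c)$ is arbitrary in the $\ell_2$-$\ell_2$ setup and zero otherwise. For $z=(x,y)$, let $g(z)=(A^\top y,-Ax)+h$. This map is affine and satisfies $\langle g(z),z\rangle=\langle h,z\rangle$. The duality gap of $z\in\mathcal Z$ is

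$$\mathrm{Gap}(z)=\max_{y'\in\mathcal Y}f(x,y')-\min_{x'\in\mathcal X}f(x',y)=\langle h,z\rangle+\max_{u\in\mathcal Z}\langle-g(z),u\rangle\;\ge0. \tag{2}$$

As in [6], we assume $A$ has no zero row or column, so $m+n\le2\,\mathsf{nnz}$.

### 2.3 Matrix access and constants

We count operations on real numbers, including exponentiation and rounding, at unit cost. Write $A_{i:}$ for a row and $A_{:j}$ for a column. Following [6], we assume constant-time access to entries and to the norms and support sizes of rows and columns. We also assume constant-time sampling from the support of a row or column with probability proportional to $|A_{ij}|^p$, for $p\in\{0,1,2\}$. Standard $O(\mathsf{nnz})$-time preprocessing provides this access, so the assumption matters only for Theorem 2.

Table 2 defines the constants. Here $\ell$ will be the cost of one step, and $D$ is the total dimension of the simplex blocks.

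| Setup | $L^2$ | $\Theta$ | $\ell$ | $D$ |
|---|---|---|---|---|
| $\ell_1$-$\ell_1$ | $\max\{\max_i\Vert A_{i:}\Vert_2^2,\ \max_j\Vert A_{:j}\Vert_2^2\}$ | $1+\log(mn)$ | $1+\log(mn)$ | $m+n$ |
| $\ell_2$-$\ell_1$ | $\max\{\max_i\Vert A_{i:}\Vert_1^2,\ L_\pi^2\}$ | $1+\log m$ | $1+\log(mn)$ | $m$ |
| $\ell_2$-$\ell_2$ | $\max\{\sum_i\Vert A_{i:}\Vert_1^2,\ \sum_j\Vert A_{:j}\Vert_1^2\}$ | $1$ | $1$ | $0$ |

*Table 2. Constants for the three setups.*

In the $\ell_2$-$\ell_1$ setup, we fix for each column $j$ a distribution $\pi_j$ on the rows, together with a bound

$$L_\pi^2\ge\max_i\sum_{j}A_{ij}^2/\pi_j(i).$$

Sums of this form always range over nonzero entries. Let $\mathsf{rcs}$ be the largest support size of a row or column. By substitution, the following choices are valid:

- $\pi_j(i)\propto\|A_{i:}\|_2^2$, with $L_\pi^2=\|A\|_{\mathrm F}^2$;
- $\pi_j$ uniform on the support of $A_{:j}$, with $L_\pi^2=\mathsf{rcs}\cdot\max_i\|A_{i:}\|_2^2$;
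- $\pi_j(i)\propto|A_{ij}|$, with $L_\pi^2=\max_i\|A_{i:}\|_1\cdot\max_j\|A_{:j}\|_1$.

These are the three constants in [6], and the best of them gives $L\le L_{\mathsf{co}}$.

**Lemma 3.** *If $\mathcal Y$ is a simplex, then $\|Ax\|_2\le L$ for all $x\in\mathcal X$. If $\mathcal X$ is a simplex, then $\|A^\top y\|_2\le L$ for all $y\in\mathcal Y$. Consequently, in a setup with a simplex, $\mathrm{Gap}\le2L$ and $\mathrm{Gap}$ is $L$-Lipschitz in the Euclidean norm as a function of each simplex block.*

*Proof.* In the $\ell_1$-$\ell_1$ setup, $Ax$ and $A^\top y$ are convex combinations of columns and rows, respectively. In the $\ell_2$-$\ell_1$ setup, Cauchy–Schwarz gives $[Ax]_i^2\le L_\pi^2\sum_j\pi_j(i)x_j^2$, and we sum over $i$. The consequences follow from the first expression in (2), since $h=0$. ∎

## 3 Framework

### 3.1 The algorithm

**Definition 1.** A *difference estimator* for $z,w\in\mathcal Z$ is a random pair $(\zeta,\delta)$ with two properties.

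1. $\mathbb E\,\delta=g(z)-g(w)$ and $\sigma^2(\delta)\le8L^2\rho(z,w)^2$.
2. Restricted to any simplex block, $\mathbb E\,\zeta=z-w$ and $\mathbb E\|\zeta\|_2^2\le8\rho(z,w)^2$.

The algorithm runs $K$ epochs of $N$ steps each. We suppress the epoch index. Thus $\sum_t$ is a sum over $t=1,\dots,N$ in one epoch, and $\sum_{\mathrm{all}}$ is a sum over all $KN$ steps. Set

$$\eta=\frac1{8L\sqrt N},\qquad\lambda_t=\frac{N+1-t}{2N}\in\Big[\frac1{2N},\frac12\Big],\qquad\Lambda=\sum_{\mathrm{all}}\lambda_t=\frac{K(N+1)}4 .$$

These weights come from the identity, valid for any sequence $s_0,\dots,s_N$,

$$\frac1N\sum_t\frac{s_0+s_t}2=s_0+\sum_t\lambda_t(s_t-s_{t-1}). \tag{3}$$

> **Algorithm 1.** Start with $a=0$ and repeat the following epoch $K$ times.
>
> 1. Compute $w=\nabla\Phi(a)$ and $v=-\eta g(w)$, and set $s_0=a$.
> 2. For $t=1,\dots,N$:
>    - let $z_t=\nabla\Phi(s_{t-1}+v)$;
>    - draw a fresh difference estimator $(\zeta_t,\delta_t)$ for $z_t,w$, and put $\xi_t=-\eta\delta_t$;
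>    - let $s_t=s_{t-1}+v+\mathrm{clip}\,\xi_t$.
> 3. Replace $a$ by $a^+=\frac1N\sum_t\frac{s_0+s_t}2$.
>
> Return $\hat z$, defined blockwise. On a ball it equals $\bar z=\frac1\Lambda\sum_{\mathrm{all}}\lambda_tz_t$. On a simplex it is the Euclidean projection of $\frac1\Lambda\sum_{\mathrm{all}}\lambda_t(w+\zeta_t)$ onto that simplex.

The vectors $s_t$ and $z_t$ are represented implicitly, as described in Section 4.2.

### 3.2 Convergence analysis

**Proposition 1.** *Algorithm 1 returns $\hat z\in\mathcal Z$ with $\mathbb E\,\mathrm{Gap}(\hat z)\le96L\Theta/(K\sqrt N)$.*

*Proof.* Let $\mathbb E_t$ denote expectation conditioned on everything before the draw in step $t$. Put $R_t=\rho(z_t,w)^2$. By Definition 1, the conditional mean of $\xi_t$ and the conditional value of $\sigma^2(\xi_t)$ satisfy

$$\mu_t=-\eta\big(g(z_t)-g(w)\big),\qquad\sigma_t^2\le8\eta^2L^2R_t=\frac{R_t}{8N}.$$

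*One step.* Let $u_t=\nabla\Phi(s_t)$. The outer inequality of Lemma 1 and Lemma 2(a) give, respectively,

$$\begin{aligned}
\Phi(s_{t-1}+v)&\le\Phi(s_{t-1})+\langle z_t,v\rangle-\rho(z_t,u_{t-1})^2,\\
\mathbb E_t\Phi(s_t)&\le\Phi(s_{t-1}+v)+\langle z_t,\mu_t\rangle+\sigma_t^2 .
\end{aligned}$$

We add these and use $v+\mu_t=-\eta g(z_t)$ and $\langle g(z_t),z_t\rangle=\langle h,z_t\rangle$ to obtain

$$\mathbb E_t\Phi(s_t)-\Phi(s_{t-1})\le-\eta\langle h,z_t\rangle+\sigma_t^2-\rho(z_t,u_{t-1})^2. \tag{4}$$

*One epoch.* Convexity and the first inequality of Lemma 1 give

$$\begin{aligned}
\Phi(a^+)&\le\frac1N\sum_t\frac{\Phi(s_0)+\Phi(s_t)-\rho(u_t,w)^2}2\\
&\le\Phi(a)+\sum_t\lambda_t\big(\Phi(s_t)-\Phi(s_{t-1})\big)-\frac1{2N}\sum_t\rho(u_{t-1},w)^2 .
\end{aligned}$$

The second line uses (3) for the sequence $\Phi(s_t)$, together with $u_0=w$. Now take expectations and substitute (4). Since $\lambda_t\ge\frac1{2N}$ and $\rho(z_t,u_{t-1})^2+\rho(u_{t-1},w)^2\ge R_t/2$, the two distance terms contribute at most $-R_t/(4N)$. Summing over epochs, the final value $a_*$ of $a$ satisfies

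$$\mathbb E\,\Phi(a_*)\le\mathbb E\sum_{\mathrm{all}}\Big(-\eta\lambda_t\langle h,z_t\rangle+\lambda_t\sigma_t^2-\frac{R_t}{4N}\Big). \tag{5}$$

*The noise.* Let $\omega=\sum_{\mathrm{all}}\lambda_t(\mu_t-\mathrm{clip}\,\xi_t)$, and let $\omega'$ be its partial sum before a given step. Convexity and Lemma 2(b), applied to $-\xi_t$, give

$$\mathbb E_t\Phi\big(\omega'+\lambda_t(\mu_t-\mathrm{clip}\,\xi_t)\big)\le(1-\lambda_t)\Phi(\omega')+\lambda_t\big(\Phi(\omega')+\sigma_t^2\big).$$

Therefore

$$\mathbb E\,\Phi(\omega)\le\mathbb E\sum_{\mathrm{all}}\lambda_t\sigma_t^2. \tag{6}$$

*The gap.* By (3), $a_*=\sum_{\mathrm{all}}\lambda_t(v+\mathrm{clip}\,\xi_t)$. Since $g$ is affine, $a_*+\omega=-\eta\Lambda\,g(\bar z)$. Hence (1) and (2) give

$$\eta\Lambda\,\mathrm{Gap}(\bar z)\le\eta\Lambda\langle h,\bar z\rangle+\Phi(a_*)+\Phi(\omega)+2\Theta. \tag{7}$$

Take expectations and substitute (5) and (6). The terms containing $h$ cancel, and $2\lambda_t\sigma_t^2\le R_t/(8N)$. We obtain

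$$\eta\Lambda\,\mathbb E\,\mathrm{Gap}(\bar z)+\frac1{8N}\,\mathbb E\sum_{\mathrm{all}}R_t\le2\Theta .$$

Both terms on the left are nonnegative, so

$$\mathbb E\,\mathrm{Gap}(\bar z)\le\frac{16L\sqrt N\,\Theta}\Lambda\qquad\text{and}\qquad\mathbb E\sum_{\mathrm{all}}R_t\le16N\Theta .$$

*The output.* On a simplex block, the vector being projected differs from $\bar z$ by the martingale sum $\frac1\Lambda\sum_{\mathrm{all}}\lambda_t(\zeta_t-\mathbb E_t\zeta_t)$. Projection does not increase the distance to $\bar z$. Orthogonality of martingale increments and Definition 1 thus give

$$\mathbb E\|\hat z-\bar z\|_2^2\le\frac1{4\Lambda^2}\,\mathbb E\sum_{\mathrm{all}}8R_t\le\frac{32N\Theta}{\Lambda^2}.$$

By Lemma 3, $\mathrm{Gap}(\hat z)\le\mathrm{Gap}(\bar z)+\sqrt2L\|\hat z-\bar z\|_2$. It follows that

$$\mathbb E\,\mathrm{Gap}(\hat z)\le\frac{16L\sqrt N\,\Theta+8L\sqrt{N\Theta}}\Lambda\le\frac{96L\Theta}{K\sqrt N}.\qquad∎$$

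## 4 Matrix games

### 4.1 Gradient estimator

We begin by estimating the difference of two simplex points from their log-weights. Below, $e_k$ is the $k$th standard basis vector.

**Lemma 4.** *On a simplex, let $z=\nabla\Phi(s)$ and $w=\nabla\Phi(a)$. Draw one index from $z$ and, independently, one from $w$. Let $(k,k')$ be these two indices in uniformly random order, and set*

$$\zeta=2\tanh\Big(\frac{[s-a]_k-[s-a]_{k'}}2\Big)\,e_k .$$

*Then $\mathbb E\,\zeta=z-w$ and $\mathbb E\|\zeta\|_2^2\le8\rho(z,w)^2$.*

*Proof.* Let $P_{kk'}=z_kw_{k'}$. The pair $(k,k')$ has probability $\frac12(P_{kk'}+P_{k'k})$. Since $P_{kk'}/P_{k'k}=\exp([s-a]_k-[s-a]_{k'})$, the hyperbolic tangent equals $(P_{kk'}-P_{k'k})/(P_{kk'}+P_{k'k})$. Hence

$$\mathbb E\,\zeta=\sum_{k,k'}(P_{kk'}-P_{k'k})\,e_k=z-w .$$

Let $\beta=\sum_k\sqrt{z_kw_k}=1-\frac12\rho(z,w)^2$. Using $(\sqrt p+\sqrt q)^2\le2(p+q)$, we get

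$$\mathbb E\|\zeta\|_2^2=2\sum_{k,k'}\frac{(P_{kk'}-P_{k'k})^2}{P_{kk'}+P_{k'k}}\le4\sum_{k,k'}\big(\sqrt{P_{kk'}}-\sqrt{P_{k'k}}\big)^2=8(1-\beta^2).$$

Finally, $1-\beta^2\le2(1-\beta)=\rho(z,w)^2$. ∎

Each block of $g(z)-g(w)$ has the form $M\gamma$, where $M$ is $A^\top$ or $-A$ and $\gamma$ is the other block of $z-w$. We call the block of $\gamma$ the *source* and the block of $M\gamma$ the *target*. We estimate $M\gamma$ in two stages.

1. Draw an unbiased 1-sparse estimate $\zeta=\zeta_ke_k$ of $\gamma$. For a simplex source, use Lemma 4. For a ball source, draw $k$ with probability $p_k$ and set $\zeta_k=\gamma_k/p_k$, with $\zeta=0$ if $\gamma=0$.
2. Draw $l$ with probability $Q_k(l)$ and set $\delta=\zeta_kM_{lk}\,e_l/Q_k(l)$.

| Source | Target | $p_k$ | $Q_k(l)$ |
|---|---|---|---|
| simplex | simplex | (Lemma 4) | $M_{lk}^2/\Vert M_{:k}\Vert_2^2$ |
| simplex | ball | (Lemma 4) | $\vert M_{lk}\vert/\Vert M_{:k}\Vert_1$ |
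| ball | simplex | $\propto\gamma_k^2$ | $\pi_k(l)$ |
| ball | ball | $\propto\Vert M_{:k}\Vert_1^2$ | $\vert M_{lk}\vert/\Vert M_{:k}\Vert_1$ |

*Table 3. Sampling distributions.*

**Lemma 5.** *Applied with each block as the source, this construction gives a difference estimator with at most one nonzero entry in each block of $\zeta$ and of $\delta$.*

*Proof.* Fix a source block. We have $\mathbb E[\delta\mid\zeta]=M\zeta$, so $\mathbb E\,\delta=M\gamma$. For each fixed coordinate $l$,

$$\mathbb E\,\delta_l^2=\sum_k\mathbb E[\zeta_k^2]\,\frac{M_{lk}^2}{Q_k(l)},$$

where $\zeta_k$ is now the $k$th coordinate of the random vector $\zeta$. The four rows of Table 3 give, in order,

$$\begin{aligned}
\max_l\mathbb E\,\delta_l^2&\le\sum_k\mathbb E[\zeta_k^2]\,\|M_{:k}\|_2^2\le L^2\,\mathbb E\|\zeta\|_2^2,\\
\sum_l\mathbb E\,\delta_l^2&=\sum_k\mathbb E[\zeta_k^2]\,\|M_{:k}\|_1^2\le L^2\,\mathbb E\|\zeta\|_2^2,\\
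\max_l\mathbb E\,\delta_l^2&\le\|\gamma\|_2^2\,\max_l\sum_kM_{lk}^2/\pi_k(l)\le L^2\|\gamma\|_2^2,\\
\sum_l\mathbb E\,\delta_l^2&=\sum_k\gamma_k^2\,\|M_{:k}\|_1^2/p_k\le L^2\|\gamma\|_2^2 .
\end{aligned}\tag{8}$$

On the source block, $\mathbb E\|\zeta\|_2^2\le8\rho(z,w)^2$ for a simplex and $\|\gamma\|_2^2=4\rho(z,w)^2$ for a ball. Adding over the two sources proves the first property in Definition 1. The second is Lemma 4. ∎

### 4.2 Implementation details

We show that an epoch takes time $O(\mathsf{nnz}+(N+D)\ell)$, plus $O(\ell)$ for each rejection-sampling trial. Computing $w$ and $v$ takes time $O(\mathsf{nnz})$. At step $t$ we have

$$s_{t-1}+v=q+tv,\qquad\text{where}\quad q=a+\sum_{\tau<t}\mathrm{clip}\,\xi_\tau .$$

We store $q$ in an array, and each step changes at most two of its entries. The second stage of the estimator takes constant time, so it remains to implement the first stage and the averaging.

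**Simplex blocks.** Lemma 4 requires two entries of $q+tv-a$, a sample from $w$ and a sample from $z_t$. A binary tree of partial sums over $d$ weights can be built in time $O(d)$. It supports changing a weight, or sampling in proportion to the weights, in time $O(\ell)$. We keep one such tree for $w$, and another for the weights

$$\exp\big(q_k+\lceil tv_k\rceil\big).$$

A *trial* draws $k$ from the second tree and accepts it with probability $\exp(tv_k-\lceil tv_k\rceil)\in(1/e,1]$. The first accepted index has probability proportional to $\exp(q_k+tv_k)$, so it is an exact sample from $z_t$.

The integer $\lceil tv_k\rceil$ is monotone in $t$ and changes at most $1+N|v_k|$ times during the epoch. Lemma 3 gives $\|v\|_2\le\eta L$ on this block. The total number of changes is therefore at most

$$d+N\|v\|_1\le d+N\sqrt d\,\eta L=d+\tfrac18\sqrt{Nd}=O(d+N).$$

Each time of change is found by one division and rounding. At the start of the epoch we list all changes in an array of $N$ buckets, indexed by time. These changes and the $N$ updates to $q$ cost $O((d+N)\ell)$ in total.

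**Ball blocks.** We maintain the $3\times3$ Gram matrix of $q,v,w$ on the block, in constant time per change to $q$. It gives $\nu_t=\max\{1,\|q+tv\|_2\}$ in constant time, and hence any entry of

$$\gamma=z_t-w=(q+tv)/\nu_t-w .$$

This suffices in the $\ell_2$-$\ell_2$ setup, where $p$ is fixed and is sampled in constant time from an alias table.

In the $\ell_2$-$\ell_1$ setup we need $p_k\propto\gamma_k^2$. We keep a binary tree in which each node stores the Gram matrix of $q,v,w$ restricted to the leaves below it. The sum of $\gamma_k^2$ below any node is then available in constant time. Sampling and updating each follow one path of the tree and cost $O(\ell)$.

**Averaging.** We record the sparse vectors $\zeta_t,\xi_t$ and the scalars $\nu_t$. At the end of the epoch we compute $a^+=a+\sum_t\lambda_t(v+\mathrm{clip}\,\xi_t)$. On simplex blocks we compute $\sum_t\lambda_t(w+\zeta_t)$, and on ball blocks we compute

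$$\sum_t\lambda_tz_t=\Big(\sum_t\frac{\lambda_t}{\nu_t}\Big)a+\Big(\sum_t\frac{t\lambda_t}{\nu_t}\Big)v+\sum_\tau\Big(\sum_{t>\tau}\frac{\lambda_t}{\nu_t}\Big)\mathrm{clip}\,\xi_\tau .$$

Each expression combines at most two dense vectors with $N$ sparse ones. Using suffix sums for the last coefficients, all of them take time $O(m+n+N)$. The final Euclidean projection takes time $O(D\ell)$ by sorting.

### 4.3 Algorithm guarantee

**Theorem 1.** *In each of the three setups, let $W=\mathsf{nnz}+D\ell$. For every $\epsilon>0$, one can compute a random point $\hat z\in\mathcal Z$ with $\mathbb E\,\mathrm{Gap}(\hat z)\le\epsilon$ in worst-case time*

$$O\Big(W+\frac{\sqrt{W\ell}\;\Theta L}\epsilon\Big).$$

*Proof.* Run Algorithm 1 with the estimator of Lemma 5 and

$$N=\lceil W/\ell\rceil,\qquad K=\big\lceil200L\Theta/(\epsilon\sqrt N)\big\rceil .$$

By Proposition 1, the expected gap is at most $\epsilon/2$.

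To bound the runtime in the worst case, we stop and return an arbitrary point of $\mathcal Z$ if the number of trials exceeds $10KN$. This can happen only in a setup with a simplex. At most $2KN$ accepted samples are needed, and each trial succeeds with probability at least $1/e$ given the past. The number of trials is thus stochastically dominated by a sum of $2KN$ independent geometric variables with success probability $1/e$. This sum has mean below $6KN$ and variance below $10KN$. By Chebyshev's inequality, we stop early with probability at most $1/(KN)\le\epsilon/(200L)$. Since $\mathrm{Gap}\le2L$ by Lemma 3, stopping adds at most $\epsilon/100$ to the expected gap.

By Section 4.2, the total time is $O(K(\mathsf{nnz}+(N+D)\ell))$. Since $\ell=O(\mathsf{nnz})$, this is $O(KW)$. Substituting $K$ and using $N\ge W/\ell$ gives the claim. ∎

**Remark.** In the $\ell_2$-$\ell_1$ setup, [6, Section 3.1.2] leaves open whether an efficient estimator can attain the operator norm of $|A|$, the entrywise absolute value of $A$. Weights from the Schur test attain it up to a constant, after $O(\mathsf{nnz}\log(2m))$ preprocessing. Let

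$$B=|A||A|^\top,\qquad J=\lceil\log_2(2m)\rceil,\qquad\kappa=\|B^J\mathbf 1\|_\infty^{1/J},\qquad u=\sum_{k=0}^{J-1}(B/\kappa)^k\mathbf 1 .$$

Then $u>0$ and $Bu/\kappa=u-\mathbf 1+(B/\kappa)^J\mathbf 1\le u$ entrywise. For $\pi_j(i)\propto|A_{ij}|u_i$, we get $\sum_jA_{ij}^2/\pi_j(i)=[Bu]_i/u_i\le\kappa$. Hence Theorem 1 applies with $L_\pi^2=\kappa\le m^{1/(2J)}\|B\|_{\mathrm{op}}\le\sqrt2\,\||A|\|_{\mathrm{op}}^2$.

### 4.4 Sublinear coordinate method

Removing the reference point gives the fully stochastic bound.

**Theorem 2.** *In each setup, given the matrix access of Section 2.3, one can compute $\hat z\in\mathcal Z$ with $\mathbb E\,\mathrm{Gap}(\hat z)\le\epsilon$ in time $O(m+n+\Theta\ell L^2/\epsilon^2)$.*

*Proof.* Run the inner loop once from $s_0=0$, with

$$w=0,\qquad v=-\eta h,\qquad N=\lceil64L^2\Theta/\epsilon^2\rceil,\qquad\eta=\sqrt{\Theta/N}/L .$$

On a simplex source, replace Lemma 4 by $\zeta=e_k$ with $k$ drawn from $z_t$. Form $\bar z$, $\hat z$ and $\omega$ as before, with all weights $\lambda_t=1$ and $\Lambda=N$.

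The bounds (8) now give $\sigma_t^2\le2\eta^2L^2$. Inequalities (4) and (6) still hold, and so does (7) with $a_*=s_N$. Summing (4) and substituting into (7) gives

$$\eta N\,\mathbb E\,\mathrm{Gap}(\bar z)\le2\Theta+4\eta^2L^2N=6\Theta .$$

The martingale bound for the output becomes $\mathbb E\|\hat z-\bar z\|_2^2\le2/N$. By Lemma 3,

$$\mathbb E\,\mathrm{Gap}(\hat z)\le6L\sqrt{\Theta/N}+2L/\sqrt N\le\epsilon .$$

No matrix-vector product is needed. Since $v=0$ on simplex blocks, there are no scheduled changes and every trial is accepted. The implementation of Section 4.2 therefore takes time $O(m+n+N\ell)$. ∎
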